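# Barycenters in skeleta: nonconvex polyhedra, the number of solutions, and unequal weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every point of a convex $nk$-polytope is the barycenter of $n$ points of its $k$-skeleton. We strengthen this theorem in three ways. It holds for all compact polyhedra, with no convexity or topological hypothesis. For simple polytopes, generic targets and fixed $n$, the least possible number of solutions is $n^{nk-O(\log k)}$, and we find it exactly when $n$ is a power of two. Finally, for $k=1$ and every $n\ge3$, a continuum of unequal weights can be prescribed, whereas for $k\ge n-1$ only equal weights can.

## 1. Known and new results

"Polytope" means convex polytope, and $P^{(k)}$ is the $k$-skeleton of $P$. Dobbins [3] proved that every point of an $nk$-polytope is the barycenter of $n$ points of $P^{(k)}$. Blagojević, Frick and Ziegler [2] gave a short proof for dimension at most $nk$. The strongest version I know is due to Dobbins and Frick [4]: in dimension $nk+r$, with $0\le r<n$, one can take $n-r$ points in $P^{(k)}$ and $r$ points in $P^{(k+1)}$. They also show that none of these dimensions can be lowered.

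### Nonconvex polyhedra

A *polyhedron* is any finite union of polytopes in $\mathbb R^d$. For a point $x$ of a polyhedron $P$, put
$$T_x=\{v: x+tv\in P\text{ for all small }t>0\},\qquad L_x=\{u: T_x+u=T_x\}.$$
Thus $L_x$ is the largest linear subspace along which $P$ is a cylinder near $x$. Define
$$P^{(k)}=\{x\in P:\dim L_x\le k\}.$$
For a polytope this is the usual skeleton. For a solid bounded by polygons, $P^{(1)}$ lies in the union of their edges. Faces created by subdividing $P$ do not count, so the next theorem does not follow by cutting $P$ into convex pieces.

**Theorem 1.** *Let $P\subset\mathbb R^d$ be a polyhedron, and let $d=nk+r$ with $0\le r<n$. Every $p\in P$ is the barycenter of $n$ points, of which $n-r$ lie in $P^{(k)}$ and the other $r$ lie in $P^{(k+1)}$.*

In particular, $d$ equal weights on the edges of any $d$-dimensional polyhedron can be balanced at any of its points. The problem of balancing weights on edges comes from the conference version of Barba et al. [1], where four weights are shown to suffice in $\mathbb R^3$. The skeleton theorems in [2, 3, 4] and in the journal version of [1] all assume convexity. To my knowledge, Theorem 1 is new already for $n=d=3$.

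### The number of solutions

The earlier theorems supply one solution and its reorderings. For $\dim P=nk$, let $\nu(P,p)$ be the number of ordered $n$-tuples in $P^{(k)}$ with barycenter $p$.

**Theorem 2.** *Let $P$ be a simple polytope of dimension $d=nk$, where $n\ge2$ and $k\ge1$. For all $p\in P$ outside finitely many hyperplanes, $\nu(P,p)$ is finite and*
$$\nu(P,p)\ge n^{d-1}/d^{\,n-1}.$$
*If $n$ is a power of two, then $\nu(P,p)\ge d!/(k!)^n$.*

For $P=[0,1]^d$ and $p\in(0,1/n)^d$, the solutions correspond to ordered partitions of the coordinates into $n$ sets of size $k$. So there $\nu=d!/(k!)^n\le n^d$. Hence the second bound is sharp, and for fixed $n$ the first is sharp up to a factor polynomial in $d$.

### Unequal weights

Call a positive vector $(\lambda_1,\dots,\lambda_n)$ *$k$-admissible* if, for every $nk$-polytope $P$ and every $p\in P$, there are $x_i\in P^{(k)}$ with $\sum\lambda_i(x_i-p)=0$. The same then holds for lower-dimensional polytopes, since they are faces of $nk$-polytopes.

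The papers [2, 3, 4] ask which weights can be prescribed. Dobbins and Frick construct, for each $n$, finitely many $1$-admissible vectors up to scaling. They also prove the necessary condition $\lambda_i\le (k+1)/(nk+1)$ when $\sum\lambda_i=1$.

**Theorem 3.** *Let $n\ge2$ and $k\ge1$.*

*(a) The two smallest entries of a $k$-admissible vector are equal. If $k\ge n-1$, all its entries are equal.*

*(b) Let $1<w\le4/3$. A vector whose entries take exactly the two values $1$ and $w$ is $1$-admissible if and only if $1$ occurs at least twice.*

*(c) For $n\in\{3,4\}$, a vector $\lambda_1\ge\dots\ge\lambda_n>0$ with sum $1$ is $1$-admissible if and only if $\lambda_{n-1}=\lambda_n$ and $\lambda_1\le 1/(n-1)$.*

So for $n\ge3$ and small $\epsilon>0$, the vector $(1,\dots,1,1+\epsilon)$ is $1$-admissible, while $(1,\dots,1,1-\epsilon)$ is not. The remark in [3] that $(1,1,1+\epsilon)$ fails on a triangular prism should therefore read $(1,1,1-\epsilon)$. Theorem 3 settles the case of three weights for every $k$. I do not obtain a full classification for general $n$.

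## 2. An index for invariant cycles

This section is classical Smith theory, in the form used in chain-level proofs of the Borsuk–Ulam and Dold theorems.

Let $n$ be prime, let $G=\langle g\rangle$ have order $n$, and let $\mathbb K$ be an algebraically closed field of characteristic $n$. Put $N=1+g+\dots+g^{n-1}$. Put $\rho_j=1-g$ for odd $j$ and $\rho_j=N$ for even $j$. On a free $\mathbb K[G]$-module, $\ker\rho_{j+1}=\operatorname{im}\rho_j$.

Let $(C_j)_{j\ge0}$ be a chain complex of free $\mathbb K[G]$-modules with an invariant augmentation $\varepsilon:C_0\to\mathbb K$. Assume that $q$ is odd or $n=2$, so that $\rho_{q+1}=N$. A *ladder* for an invariant cycle $z\in C_q$ is a sequence $c_j\in C_j$, $0\le j\le q$, with
$$z=Nc_q,\qquad \partial c_j=\rho_jc_{j-1}\quad(1\le j\le q).$$
Ladders exist by descending induction, because $\rho_{j+1}\partial c_j=0$ at each step. Define the *index* $\iota(z)=\varepsilon(c_0)$.

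**Lemma 4.** *(a) The index is well defined and linear. It is preserved by equivariant chain maps that preserve $\varepsilon$. If $q\ge1$, then $\iota(Nz')=0$ for every $q$-cycle $z'$.*

*(b) Suppose $q\ge1$ and the reduced homology of $C$ vanishes below degree $q$. If $\iota(z)=0$, then $z=Nz'$ for some cycle $z'$.*

*Proof.* (a) Take a ladder for $0$, and set $b_{q+1}=0$. By descending induction we find $b_j$ with $c_j=\partial b_{j+1}+\rho_jb_j$, since $\rho_{j+1}(c_j-\partial b_{j+1})=0$ at each step. Hence $\varepsilon(c_0)=\varepsilon(Nb_0)=0$, and $\iota$ is well defined. Linearity and naturality follow. The sequence $0,\dots,0,z'$ is a ladder for $Nz'$.

(b) Set $b_0=0$, and choose $b_1$ with $\partial b_1=c_0$. Inductively, $c_j-\rho_jb_j$ is a cycle, and for $j<q$ we write it as $\partial b_{j+1}$. Take $z'=c_q-\rho_qb_q$. ∎

## 3. Proof of Theorem 1

We use Dobbins's space of tuples with given barycenter. In [2, 3] it is a polytope, so its skeleta are highly connected. Here they need not even be connected. Instead we descend from the fundamental cycle, using flatness of the faces to make the group action free.

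### Strata

Near $x$, the polyhedron $P$ coincides with $x+T_x$. Hence, for $y\in P$ close to $x$,
$$T_y\text{ depends only on }y-x\text{ modulo }L_x,\qquad L_y\supseteq L_x+\mathbb R(y-x).\tag{1}$$
Put $x$ and $y$ in the same *stratum* if $T_x=T_y$ and $y-x\in L_x$.

Choose a finite hyperplane arrangement such that $P$ is a union of its relatively open cells. The cone $T_x$ is constant on each cell, so by (1) each stratum is a union of cells. Formula (1) also gives the following facts about a stratum $S$.

- **(S1)** For $x\in S$, the set $S$ is relatively open in $x+L_x$.
- **(S2)** Points of $\overline S\setminus S$ lie in strata of smaller dimension.
- **(S3)** The polyhedron $\overline S$ satisfies $\overline S^{(k)}\subseteq P^{(k)}$ for all $k$. Indeed, near any $x\in\overline S$, the set $S$, and hence $\overline S$, is a cylinder along the space $L_x$ of $P$.

### Reductions

Let $E(n)$ be the special case of Theorem 1 in which $d=nk$, $k\ge1$ and $p\in\operatorname{int}P$.

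*$E(n)$ implies Theorem 1 for $n$.* The required face dimensions are $\lfloor(d+i)/n\rfloor$ for $0\le i<n$, and they are monotone in $d$. By (S1) and (S3), we may replace $P$ by the closure of the stratum of $p$, inside its affine hull. So assume $p\in\operatorname{int}P$. Only the case $r>0$ needs an argument, and we use the product trick of [4].

Let $s=n-r$ and $\Delta=\operatorname{conv}(0,e_1,\dots,e_s)$, and choose $\theta$ with $(s-1)/s<\theta<1$. Apply $E(n)$ to $P\times\Delta$ and the point $(p,\theta/n,\dots,\theta/n)$. We get $(x_i,y_i)\in(P\times\Delta)^{(k+1)}$ with $\sum x_i=np$ and $\sum y_i=(\theta,\dots,\theta)$. No $y_i$ is a nonzero vertex, since $\theta<1$. At least $s$ of the $y_i$ are nonzero, since $s\theta>s-1$. As $L_{(x,y)}=L_x\times L_y$, the corresponding $x_i$ lie in $P^{(k)}$. All the $x_i$ lie in $P^{(k+1)}$.

*Theorem 1 for $a$ and for $b$ implies $E(ab)$.* As in [3], write $p$ as the barycenter of $a$ points of $P^{(bk)}$. Then split each of them into $b$ points within the closure of its stratum, and use (S3).

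It remains to prove $E(n)$ for prime $n$.

### The prime case

The set of barycenters of $n$ points of $P^{(k)}$ is compact. So we may assume that $p$ is *generic*: for all strata $S_1,\dots,S_n$, the affine space $\operatorname{aff}S_1+\dots+\operatorname{aff}S_n$ either equals $\mathbb R^d$ or misses $np$. Translate so that $p=0$, and put
$$W=\Big\{x\in(\mathbb R^d)^n:\sum x_i=0\Big\},\qquad m=\dim W=(n-1)d,\qquad Q=P^n\cap W.$$
The group $G$ permutes the $x_i$ cyclically and acts freely on $W\setminus\{0\}$. Products of cells induce a polytopal subdivision of $Q$. Triangulate $Q$ by its barycentric subdivision.

The *label* of $x\in Q$ is the tuple $(S_1,\dots,S_n)$ of strata containing the $x_i$. Its *rank* is $\sum\dim S_i-d$. By genericity, the points with a given label lie in an affine space whose dimension equals the rank. Labels are constant on open simplices. By (S2), passing to a face of a simplex either keeps the label or lowers the rank. Thus the points of rank at most $j$ form a subcomplex $Q_j$ of dimension at most $j$.

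For $0\le j<m$, let $C_j$ consist of the simplicial $j$-chains on $Q_j$, over $\mathbb K$, whose boundary is supported on $Q_{j-1}$. These form a chain complex $C$ with the usual augmentation.

**Step 1: each $C_j$ is free over $\mathbb K[G]$.** Every $j$-simplex of $Q_j$ has rank $j$. A $(j-1)$-simplex outside $Q_{j-1}$ can be a face only of those $j$-simplices of $Q_j$ that share its label. So when a chain of $C_j$ is split by labels, every part lies in $C_j$. Hence $C_j$ is a direct sum indexed by the labels of rank $j$, and $G$ permutes the summands.

A label fixed by $G$ has the form $(S,\dots,S)$. If it occurs, then $0\in\operatorname{aff}S$. Genericity forces $\dim S=d$, so its rank is $m$. For $j<m$ the summands are therefore permuted freely.

**Step 2: a cycle of nonzero index.** Let $[Q]$ be the sum of the $m$-simplices of $Q$, oriented by $W$, and let $z=\partial[Q]$. Points of rank $m$ are interior points of $Q$ in $W$, so $z\in C_{m-1}$. The cycle $z$ is invariant, since either $n=2$ or $g$ preserves orientation.

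The origin has rank $m$. Thus $Q_{m-1}\subset W\setminus\{0\}$, and $z$ generates $H_{m-1}(W\setminus\{0\};\mathbb K)$. The group $G$ acts trivially on this homology group, so $N$ annihilates it. Lemma 4(b), applied to the singular chains of $W\setminus\{0\}$, gives $\iota(z)\ne0$. By naturality, a ladder $c_0,\dots,c_{m-1}$ for $z$ in $C$ has $\varepsilon(c_0)\neq0$.

**Step 3: the contradiction.** Suppose that there is no solution. Note that $n-1\le m-1$. For $x\in Q_{n-1}$ we have $\sum\dim S_i<n(k+1)$. So, as in [2], the set $J(x)=\{i:x_i\in P^{(k)}\}$ is nonempty. By assumption it is a proper subset of $\{1,\dots,n\}$.

The sets $J(x)$ are nested along each flag of cells. Therefore $J$ defines an equivariant simplicial map from $Q_{n-1}$ to the barycentric subdivision of $\partial\Delta^{n-1}$. The target has a free $G$-action and dimension $n-2$. Hence $J_*c_{n-1}=0$, and
$$NJ_*c_{n-2}=\partial J_*c_{n-1}=0.$$
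So $J_*c_0,\dots,J_*c_{n-2}$ is a ladder for $0$ with $\varepsilon(J_*c_0)\ne0$. This contradicts Lemma 4(a). ∎

## 4. Proof of Theorem 2

Let $p\in\operatorname{int}P$ be generic as in Section 3. Any $n$ faces of dimension $k$ that carry a solution then have independent direction spaces. They carry only one solution, so $\nu$ is finite.

### Reduction to primes

Let $n=ab$. Write $p$ as the barycenter of points $y_1,\dots,y_a$ in $(d/a)$-faces. For a fixed tuple of faces, each $y_i$ is an affine function of $p$ onto the affine hull of its face. After excluding finitely many more hyperplanes, every $y_i$ is thus generic in its face, which is again simple. Now split each $y_i$ into $b$ points. Different choices give different ordered $n$-tuples.

The multinomial bounds multiply to $d!/(k!)^n$. For $B(n,d)=n^{d-1}/d^{n-1}$ we have
$$B(a,d)\,B(b,d/a)^a=B(ab,d)\,\frac{a^{a(b-1)}}{b^{a-1}}\ge B(ab,d),$$
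because $a^{b-1}\ge b$ for $a\ge2$. So we may assume that $n$ is prime.

Let $p=0$, and let $F_1,\dots,F_f$ be the facets of $P$. At a vertex of the polytope $Q$, the dimensions of the smallest faces containing the $x_i$ sum to $d$. Since $P$ is simple, exactly $m=(n-1)d$ of the conditions $x_i\in F_j$ hold there. So $Q$ is simple.

Let $\Sigma$ be its dual simplicial $(m-1)$-sphere. Denote the vertex corresponding to $x_i\in F_j$ by $(j,i)$, and call $i\in\mathbb Z/n$ its *color*. The solutions correspond bijectively to the *balanced* facets of $\Sigma$, those with $d-k$ vertices of each color. Since $0\in\operatorname{int}P$, no face of $\Sigma$ contains a whole orbit $\{j\}\times\mathbb Z/n$.

### The case $n=2$

We average Ky Fan's lemma [5] over all orderings. Let $t_1,\dots,t_f$ be a uniformly random permutation of $1,\dots,f$. Map $(j,i)$ to $(-1)^i(1,t_j,\dots,t_j^{d-2})$ and extend linearly.

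By the Borsuk–Ulam theorem, this odd map $\Sigma\to\mathbb R^{d-1}$ has a zero. Any $d-1$ distinct moment vectors are independent, and the relation among $d$ of them has alternating signs. So some facet, and also its antipode, has colors that alternate in the order of the $t_j$. Such facets are balanced. A given balanced facet alternates with probability $2/\binom{2k}{k}$. Hence
$$\nu\ge\binom{2k}{k}\ge \frac{2^{d}}{d+1}\ge\frac{2^{d-1}}d.$$

### Odd primes

Let $K\supset\Sigma$ be the complex on $\{0,1,\dots,f\}\times\mathbb Z/n$ whose faces are the sets containing no whole orbit. The orbit $j=0$ is new. As a join of $f+1$ copies of $\partial\Delta^{n-1}$, the complex $K$ is a sphere of dimension at least $m$. The group $G$ permutes its nonempty faces freely. By Lemma 4(b), the fundamental cycle of any invariant $(m-1)$-sphere in $K$ has nonzero index.

The next two lemmas give $nd^{n-1}\nu\ge n^d$, which completes the proof.

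**Lemma 5.** *There is an invariant $(m-1)$-cycle $Y$ of $K$ with $\iota(Y)\ne0$ that is supported on at most $nd^{n-1}\nu$ simplices.*

*Proof.* Identify oriented simplices with monomials in the exterior algebra on generators $e_{j,i}$. Call a chain *old* if it involves no $e_{0,i}$. On old chains, $\partial=\sum_i\partial_i$, where $\partial_i$ deletes a vertex of color $i$. The $\partial_i$ anticommute and square to zero.

On old chains, define the algebra homomorphism $\Psi(t)=\sum_{l=0}^nt^l\Psi_l$ by $e_{j,i}\mapsto e_{j,i}+te_{0,i}$. It is equivariant, and checking on generators gives
$$\partial\Psi(t)=(1+t)\Psi(t)\partial.\tag{2}$$
For $l<n$, the map $\Psi_l$ sends chains of $\Sigma$ to chains of $K$. Moreover $\Psi_n=\pm\prod_i e_{0,i}\prod_i\partial_i$. This vanishes on cycles, because $\prod_i\partial_i=\pm(\prod_{i\ne0}\partial_i)\partial$.

Let $Z$ be the fundamental cycle of $\Sigma$, with a ladder $(c_j)$ in $\Sigma$. Working modulo $t^n$, put $c'_j=(1+t)^{-j-1}\Psi(t)c_j$. Then
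$$\partial c'_j=\rho_jc'_{j-1},\qquad \varepsilon(c'_0)=\iota(Z),\qquad Nc'_{m-1}=(1+t)^{-m}\Psi(t)Z=\Psi(t)Z.$$
The last equality holds because $n\mid m$ and $(1+t)^n=1+t^n$. Comparing coefficients of $t^l$ gives $\iota(\Psi_lZ)=0$ for $0<l<n$. Thus $\Psi(-1)Z$ is an invariant cycle of $K$ with index $\iota(Z)\ne0$.

Split $Z=\sum_\kappa Z_\kappa$ according to the vector $\kappa$ of color counts. Since $\Psi(t)$ preserves color counts, $\Psi(-1)Z_\kappa$ is the $\kappa$-part of $\Psi(-1)Z$, and so is a chain of $K$. By (2) it is a cycle. The group $G$ permutes the nonconstant vectors $\kappa$ freely, so their total contribution has the form $Nz'$ with $z'$ a cycle, and has index zero. Therefore $Y=\Psi(-1)Z_{(d-k,\dots,d-k)}$ has nonzero index.

Each balanced facet contributes at most $(d-k+1)^n-(d-k)^n\le nd^{n-1}$ simplices of $K$ to $Y$. ∎

**Lemma 6.** *Every invariant $(m-1)$-cycle $Y$ of $K$ with $\iota(Y)\neq0$ has at least $n^d$ simplices in its support.*

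This is an analogue, for cycles mod $n$, of lower bounds of Bárány–Lovász, Stanley and Adin for symmetric simplicial polytopes. The functional below is modeled on the Lawrence–Brion volume formula. The last step is the coefficient formula behind Alon's Combinatorial Nullstellensatz.

*Proof.* Let $V=\mathbb K[G]^d$ and $\overline V=V/V^G$. Then $\dim V^G=d$ and $\dim\overline V=m$. On $\overline V$, the operator $g-1$ is nilpotent with $d$ Jordan blocks of size $n-1$. Given $a_0,\dots,a_f\in V$, assign the vector $a_v=g^ia_j$ to the vertex $v=(j,i)$.

*Step 1: for generic $a_j$, the vectors of every $(m-1)$-simplex $\sigma$ project to a basis of $\overline V$.*

It suffices to find one good choice for each $\sigma$. Put $\sigma_j=\{i\in\{0,\dots,n-1\}:(j,i)\in\sigma\}$. Let $U$ be the set of endomorphisms $A$ of $\overline V$ for which there are vectors $b_j$ making $\{(1+A)^ib_j:i\in\sigma_j\}$ a basis. This set is Zariski open and invariant under conjugation.

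It contains the nilpotent $A$ with Jordan blocks of sizes $|\sigma_j|$. Indeed, take $b_j$ to generate the $j$th block. The matrix $\big(\binom il\big)_{i\in\sigma_j,\ 0\le l<|\sigma_j|}$ is invertible in characteristic $n$ by Vandermonde's formula.

The Gerstenhaber–Hesselink theorem [6] says that the closure of a nilpotent conjugacy class of matrices consists of the classes whose Jordan partitions it dominates. Since all $|\sigma_j|\le n-1$, our $A$ lies in the closure of the class of $g-1$. Hence $g-1\in U$, as required.

Fix generic $a_j$, with $a_1,\dots,a_d$ also forming a $\mathbb K[G]$-basis of $V$.

*Step 2: a functional.* Fix a determinant on $\overline V$ and a generic $c\in V$. For each oriented $(m-1)$-simplex $\sigma$, there is a unique expression
$$c=\sum_{v\in\sigma}x_v^\sigma a_v+\xi_\sigma,\qquad \xi_\sigma\in V^G,$$
and all $x_v^\sigma$ are nonzero. For a polynomial $\phi$ on $V^G$ of degree at most $m$, put
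$$I(\sigma,\phi)=\frac{\phi(\xi_\sigma)}{\det(\bar a_v:v\in\sigma)\,\prod_{v\in\sigma}x_v^\sigma},$$
and extend linearly to chains.

Let $\tau=[v_0,\dots,v_m]$ be an $m$-simplex of $K$. Put $\mu_i=(-1)^i\det(\bar a_{v_l}:l\ne i)$. By Cramer's rule, $\eta=\sum\mu_ia_{v_i}$ lies in $V^G$. The expressions of $c$ that use the vertices of $\tau$ form a line
$$c=\sum_i\mu_i(s-s_i)a_{v_i}+(\zeta-s\eta),\qquad s\in\mathbb K,$$
where $\zeta\in V^G$. The $s_i$ are distinct because all $x_v^\sigma\ne0$. Let $\phi_m$ be the homogeneous part of $\phi$ of degree $m$. Lagrange interpolation gives
$$I(\partial\tau,\phi)=\frac1{\prod_l\mu_l}\sum_i\frac{\phi(\zeta-s_i\eta)}{\prod_{l\ne i}(s_i-s_l)}=\frac{\phi_m(-\eta)}{\prod_l\mu_l}.$$
This value is the same for $g\tau$ as for $\tau$, since $\det g=1$ and $g\eta=\eta$. Every $(m-1)$-cycle $z'$ of $K$ is a boundary, so $I(Nz',\phi)=nI(z',\phi)=0$.

Let $Y_0$ be the fundamental cycle of the sphere spanned by the orbits $1,\dots,d$. By Lemma 4(b),
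$$I(Y,\phi)=\frac{\iota(Y)}{\iota(Y_0)}\,I(Y_0,\phi).$$

*Step 3: evaluation on $Y_0$.* Write $c=\sum_{j=1}^d\sum_ic_{j,i}\,g^ia_j$. Use coordinates $X_1,\dots,X_d$ on $V^G$ with respect to the basis $Na_1,\dots,Na_d$.

A simplex $\sigma$ of $Y_0$ omits one vertex $(j,i_j)$ from each of these orbits. It has $\xi_\sigma=(c_{j,i_j})_j$ and $x^\sigma_{(j,i)}=c_{j,i}-c_{j,i_j}$. The vectors of each orbit sum to zero in $\overline V$, so all coherently oriented simplices have the same determinant. Up to a nonzero constant, $I(Y_0,\phi)$ therefore equals
$$\sum_{i_1,\dots,i_d}\frac{\phi(c_{1,i_1},\dots,c_{d,i_d})}{\prod_j\prod_{i\ne i_j}(c_{j,i_j}-c_{j,i})}.$$
By Lagrange interpolation, this sum vanishes on every monomial having an exponent below $n-1$, and it equals $1$ on $(X_1\cdots X_d)^{n-1}$. Since $\deg\phi\le(n-1)d$, it follows that $I(Y,\phi)$ is a fixed nonzero multiple of the coefficient of $(X_1\cdots X_d)^{n-1}$ in $\phi$.

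*Step 4: counting.* Suppose $Y$ has fewer than $n^d$ simplices. Then some nonzero polynomial $\psi$, of degree below $n$ in each variable, vanishes at all their points $\xi_\sigma$. Let $\prod X_j^{e_j}$ be a monomial of $\psi$ of largest total degree, and put $\phi=\psi\prod X_j^{n-1-e_j}$. Then $\deg\phi=m$ and $I(Y,\phi)=0$. But the coefficient of $(X_1\cdots X_d)^{n-1}$ in $\phi$ is nonzero, contradicting Step 3. ∎

## 5. Proof of Theorem 3

Normalize the weights to have sum $1$.

### Necessity

Let $\lambda_1\ge\dots\ge\lambda_n$ be $k$-admissible. Suppose $\lambda_n<t<\lambda_{n-1}$, and take $P=[0,1]^{nk}$ and $p=(t,\dots,t)$. In each of the $nk$ coordinates, one of $x_1,\dots,x_{n-1}$ must have an entry outside $\{0,1\}$. But these points have at most $(n-1)k$ such entries in total. Hence $\lambda_{n-1}=\lambda_n$.

Next we use a product of simplices, as in [1, 4]. Let $s=\lfloor nk/(k+1)\rfloor$, let $P=(\Delta^s)^{k+1}$, and let $p$ be its centroid. A point of $P^{(k)}$ is a vertex in some factor, so $\lambda_1\le1/(s+1)$. For $k\ge n-1$ this says $\lambda_1\le1/n$. For $k=1$ and $n\in\{3,4\}$ it says $\lambda_1\le1/(n-1)$. This proves (a) and the necessity in (b) and (c).

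### Splitting the mass into two or three groups

Let $P$ be a $d$-polytope with $d=n\ge3$, and let $\Gamma=P^{(1)}$. By compactness we may assume $p=0\in\operatorname{int}P$. Define
$$M_j=\max\{t\in[0,1]:0\in tP^{(j)}+(1-t)P\},\qquad h(j)=\lfloor j/2\rfloor+1.$$
Every $t\in[0,M_j]$ has the defining property, since surplus mass can be absorbed in the convex summand $P$. Theorem 1, applied to $h(j)$ points in a $j$-face, gives
$$\alpha P^{(j)}\subseteq\lambda\Gamma+(\alpha-\lambda)P\qquad\text{if }0\le h(j)\lambda\le\alpha.\tag{3}$$
In particular $M_1\ge1/h(d)$. Theorem 1 also gives $M_{\lfloor d/2\rfloor}\ge1/2$.

The *carrier* of a point of a polytope is the smallest face containing it. We use the following dimension count.

**(D)** In a polytope $\{(y_i)\in P^s:\sum\alpha_iy_i=0\}$, the dimension of the carrier of $(y_i)$ is at least the sum of the carrier dimensions of the $y_i$, minus $d$.

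Apply this to $\{(y,z)\in P^2:ty+(1-t)z=0\}$ and its subcomplexes $\{y\in P^{(a)}\}$ and $\{z\in P^{(b)}\}$. If $a+b=d$, they cover its graph, which is connected. If $a+b=d-1$, they cover its vertices. Hence
$$a+b=d,\quad t\le M_a,\quad 1-t\le M_b\quad\Longrightarrow\quad 0\in tP^{(a)}+(1-t)P^{(b)},\tag{4}$$
$$a+b=d-1,\quad 1-t>M_b\quad\Longrightarrow\quad t\le M_a.\tag{5}$$

Now let $a+b=d-1$, and let $\alpha,\lambda,\beta>0$ have sum $1$. In the polytope
$$R=\{(y,x,z)\in P^3:\alpha y+\lambda x+\beta z=0\},$$
consider the subcomplexes $A=\{y\in P^{(a)}\}$, $X=\{x\in\Gamma\}$ and $B=\{z\in P^{(b)}\}$.

**Lemma 7.** *Suppose $\beta\le M_b$ and $\beta+\lambda>M_{b+1}$.*

*(i) The union $A\cup B$ is connected, and $A\cap B\ne\emptyset$.*

*(ii) If also $1-\lambda>M_{d-1}$ and $X$ meets both $A$ and $B$, then $A\cap X\cap B\ne\emptyset$.*

*Proof.* (i) The set $B$ is nonempty by hypothesis, and $A$ is nonempty by (5). So it suffices to prove connectedness. Suppose $A\cup B$ is the disjoint union of nonempty subcomplexes $D_0$ and $D_1$.

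By (D), all vertices of $R$ lie in $A\cup B$, so some edge $e$ joins $D_0$ to $D_1$. Its relative interior misses $A\cup B$. By (D), the carriers of $y,x,z$ there are an $(a+1)$-face $F$, a vertex $v$ and a $(b+1)$-face $F'$. Since $\dim e=1$, the direction spaces of $F$ and $F'$ meet in a line, and so they span $\mathbb R^d$.

Project the polytope $R\cap(F\times P\times F')$ to the $x$-coordinate, and call the image $D$. The fibers are parallel segments, possibly degenerate. Their endpoints lie in $A\cup B$ and depend continuously on $x\in D$. The fiber over $v$ is $e$. As $D$ is connected, every fiber joins $D_0$ to $D_1$.

Every fiber therefore contains a point outside $A\cup B$. At such a point, $y$ and $z$ are relatively interior to $F$ and $F'$. Hence $D$ is open in $P$. It is also closed, so $D=P$.

The $z$-coordinate of the endpoint in $D_0$ now defines a continuous map $P\to F'\subseteq P$. By Brouwer's theorem it has a fixed point $x=z\in F'$. Thus $0\in\alpha P+(\lambda+\beta)P^{(b+1)}$, contradicting $\beta+\lambda>M_{b+1}$.

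(ii) The set $-\lambda P$ contains $0$ and misses $(1-\lambda)\partial P$, so it lies in $(1-\lambda)P$. Thus the projection $X\to\Gamma$ is onto. Its fibers are convex and $X$ is compact, so $X$ is connected.

By (D), the subcomplex $A\cup X\cup B$ contains the $2$-skeleton of $R$, so its first homology vanishes. The Mayer–Vietoris sequence for $X$ and $A\cup B$ shows that $X\cap(A\cup B)$ is connected. The nonempty closed sets $X\cap A$ and $X\cap B$ cover it, so they meet. ∎

### Sufficiency

We use induction on $d=n$; constant vectors are admissible by Theorem 1. For $d\le4$, part (b) is contained in (c). So we prove (c) for $d=3,4$ and (b) for $d\ge5$. We use that $h(j)\le3j/4$ for $j\ge3$.

In every case the largest weight satisfies $\lambda_{\max}\le1/h(d)\le M_1$. Deleting it leaves an admissible vector by induction. (For $d=4$, note that $\lambda_2\le1/3\le(1-\lambda_1)/2$.) If $1-\lambda_{\max}\le M_{d-1}$, then (4) puts this weight on an edge and the remaining mass in a facet, and we are done. So assume
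$$1-\lambda_i>M_{d-1}\quad\text{for all }i.\tag{6}$$

Let $c=\lceil d/2\rceil$. In (c), order the weights decreasingly. In (b), let $u$ be the number of entries $w$, and order the unnormalized weights as follows:

- decreasingly, if $u\ge c-1$;
- as $(1,1,1,w,\dots,w,1,\dots,1)$, if $u\le c-2$ and $d\ge7$;
- as $(1,1,w,1,\dots,1)$, if $u=1$ and $d\in\{5,6\}$.

In each order, the first $c$ weights carry at least half of the mass. For the second order this holds because they include $\min(u,c-3)\ge u/2$ entries $w$. The last two weights are always minimal. Each initial segment of length less than $c$ is constant or begins with two minimal weights.

Let $j\ge1$ be least with $\lambda_{j+1}+\dots+\lambda_d\le M_{d-j}$. Then $2\le j\le c$, by (6) and $M_{\lfloor d/2\rfloor}\ge1/2$. Put
$$a=j-1,\qquad b=d-j,\qquad \alpha=\sum_{i<j}\lambda_i,\qquad\lambda=\lambda_j,\qquad\beta=\sum_{i>j}\lambda_i.$$
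By induction, $(\lambda_i)_{i<j}$ and $(\lambda_i)_{i>j}$ are $1$-admissible. So any point $(y,x,z)\in A\cap X\cap B$ yields a solution, by splitting $y$ within its $a$-face and $z$ within its $b$-face.

Minimality of $j$ gives $\beta+\lambda>M_{b+1}$. By Lemma 7 and (6), it only remains to show that $X$ meets $A$ and $B$. Take a point of $A\cap B$. Use (3) to extract a point of $\Gamma$ of mass $\lambda$ from $y$ or from $z$, and merge what is left of that group with the old $x$. This shows
$$h(a)\lambda\le\alpha\ \Longrightarrow\ X\cap B\neq\emptyset,\qquad h(b)\lambda\le\beta\ \Longrightarrow\ X\cap A\ne\emptyset.\tag{7}$$

*Case $d=3$.* Here $a=b=1$, and both inequalities in (7) hold.

*Case $d=4$.* Here $a=1$ and $\lambda\le\alpha\le1/3$, so $X\cap B\ne\emptyset$. Theorem 1 gives $0\in\frac13\Gamma+\frac13\Gamma+\frac13P$, so $X\cap A\neq\emptyset$ as well.

*Case $d\ge5$.* Since $w\le4/3$, the first inequality in (7) holds if $a\ge3$, and the second holds if $b\ge3$. By the chosen order, the first also holds if $a=1$, or if $a=2$ and $d\ge7$. As $b\ge\lfloor d/2\rfloor$, this leaves only $d\in\{5,6\}$ with $a=2$ and $b=d-3$.

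In that situation $\lambda\le w/(w+4)\le1/4$ and $\beta\le1/2$. Theorem 1 and (3) give
$$0\in\tfrac12P^{(3)}+\tfrac12P^{(d-3)}\subseteq\tfrac14\Gamma+\tfrac14P+\tfrac12P^{(d-3)},$$
so $X\cap B\neq\emptyset$. If $d=6$, then $b=3$, and (7) gives $X\cap A\ne\emptyset$. If $d=5$, then $a=d-3$ and $\alpha\le2w/(2w+3)<1/2$, so the displayed relation gives $X\cap A\ne\emptyset$ too. ∎

## References

1. L. Barba et al., *Weight balancing on boundaries and skeletons*, Proc. 30th Symposium on Computational Geometry (2014). Journal version: *Weight balancing on boundaries*, J. Comput. Geom. 13 (2022); arXiv:1511.04123.
2. P. V. M. Blagojević, F. Frick and G. M. Ziegler, *Barycenters of points that are constrained to a polytope skeleton*, arXiv:1411.4417. See also arXiv:1510.07984.
3. M. G. Dobbins, *A point in a $nd$-polytope is the barycenter of $n$ points in its $d$-faces*, Invent. Math. 199 (2015), 287–292; arXiv:1312.4411.
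4. M. G. Dobbins and F. Frick, *Barycenters of points in polytope skeleta*, arXiv:1809.01613.
5. K. Fan, *A generalization of Tucker's combinatorial lemma with topological applications*, Ann. of Math. 56 (1952), 431–437.
6. W. Hesselink, *Singularities in the nilpotent scheme of a classical group*, Trans. Amer. Math. Soc. 222 (1976), 1–32.
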